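# Cells in the box and a hyperplane: the second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bárány and Frankl showed that the largest number of cells of the $d$-dimensional $n\times\dots\times n$ box that one hyperplane can cut is $V_dn^{d-1}(1+o(1))$. We prove that for every $d\ge3$ this number is $V_dn^{d-1}+\frac{2(d-1)}{d^2}V_dn^{d-2}+O(n^{d-3})$. For $d=3$ and large $n$ we find it exactly. The main tool is a sharp inequality for the sawtooth function on the boundary of the diagonal section of the cube.

## 1. Introduction and main result

On the $n\times n$ chessboard the record for a straight cut is $2n-1$ squares. In higher dimensions the record has been known only to first order. How large is the next term? We answer this in every dimension.

Let $Q_n=[0,n]^d$ and $e=e_1+\dots+e_d$. We write $vx$ for the scalar product and $|v|$ for the Euclidean norm. A *cell* is a cube $z+[0,1]^d$ with $z\in\mathbb Z^d$, and a hyperplane *cuts* it if it meets its interior. Let $N^d(n)$ be the largest number of cells of $Q_n$ cut by one hyperplane.

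Bárány and Frankl [4] proved that $N^d(n)=V_dn^{d-1}(1+o(1))$, where $V_d$ is the maximum of
$$V_d(v)=\frac{|v|_1}{|v|}\operatorname{vol}_{d-1}\big([-\tfrac12,\tfrac12]^d\cap v^\perp\big).$$
Aliev [1] showed that $V_d=V_d(e)$. For $d=3$, Bárány and Frankl [3] proved the upper bound $\frac94n^2+2n+1$ and constructed planes cutting $\frac94n^2+n-O(1)$ cells. As far as we know, the second term has not been determined for any $d\ge3$. Here is our result; implied constants depend only on $d$.

**Theorem 1.1.** *For every $d\ge3$,*
$$N^d(n)=V_dn^{d-1}+\frac{2(d-1)}{d^2}V_d\,n^{d-2}+O(n^{d-3}).$$

For instance, $N^4(n)=\frac83n^3+n^2+O(n)$. In dimension three the proof leaves no error at all.

**Theorem 1.2.** *$N^3(n)=\lceil 9n^2/4\rceil+n-5$ for all sufficiently large $n$.*

The new part of Theorem 1.2 is the upper bound. Our argument uses compactness and gives no explicit threshold for $n$.

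## 2. Upper facets and lower facets

Let $f_k$ be the density of a sum of $k$ independent variables uniform on $[-\frac12,\frac12]$. Put $f=f_{d-1}(\frac12)$ and
$$P_k(t)=\{x\in[-\tfrac12,\tfrac12]^k:\ x_1+\dots+x_k=t\}.$$
The polytope $P_d(0)$ has *upper* and *lower* facets $F_j^\pm$, given by $x_j=\pm\frac12$. Decomposing it into pyramids over these facets gives $(d-1)f_d(0)=df$. Since $V_d=df_d(0)$, the second coefficient in Theorem 1.1 is $2f$.

Let $g(y)=\lfloor y\rfloor-y+\frac12$ be the sawtooth function. For $w\in\mathbb R^d\setminus\mathbb Re$ and $\theta\in\mathbb R$ define
$$\nu_j=\mathbb E_{F_j^+}g(wx+\theta)-\mathbb E_{F_j^-}g(wx+\theta),\qquad D(w,\theta)=\sum_{j=1}^d\nu_j,$$
where $x$ is uniform on the facet indicated. Adding a multiple of $e$ to $w$ changes nothing.

Call $w$ *axial* if $w\in\mathbb Re_j+\mathbb Re$ for some $j$. Only then can $wx$ be constant on a facet. If $wx+\theta$ is a constant integer on a facet, we allow the corresponding mean to take any value in $[-\frac12,\frac12]$. Thus, if $wx+\theta$ is perturbed by $o(1)$ on each facet separately, every limit of the resulting sums is a value of $D(w,\theta)$.

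**Theorem 2.1.** *For $d\ge3$ we have $D(w,\theta)\le2$. Equality requires $w\in e_j+\mathbb Re$ for some $j$, and $\theta\in\frac12+\mathbb Z$.*

The proof is in Sections 7–9.

## 3. Outline of the proof

Each lattice line parallel to $e$ carries exactly one cut cell. This gives the first term, and shows that optimal hyperplanes are nearly central and nearly orthogonal to $e$ (Section 4). Tilting such a hyperplane by about $1/n$ in one coordinate gains $fn^{d-2}$ cells at each of two opposite facets of the box (Section 5).

For the upper bound we compare a hyperplane with the average of its nearby translates. That average is a volume, at most $V_dn^{d-1}$. The difference comes from the boundary of the box and is about $fDn^{d-2}$. Theorem 2.1 bounds it, and the equality case locates the hyperplane well enough to give the error term (Section 6).

To prove Theorem 2.1 we split the coordinates into two blocks. One block smooths the sawtooth, and the contribution of the other is controlled by the speed at which $P_k(t)$ changes with $t$.

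## 4. Preparations for the proof of Theorem 1.1

We use the Brunn–Minkowski theorem freely. In particular, marginals of convex bodies are log-concave.

Ball [2] proved that central sections of the unit cube of codimension two have volume at most $2$. Put $c_2=1$, $c_3=\sqrt3$, and $c_k=2$ for $k\ge4$. It follows that if $x$ is uniform on $P_k(t)$ and $u\ne0$ has coordinate sum zero, then
$$\text{the density of }ux\text{ is at most }\frac{c_k}{\sqrt k\,|u|f_k(t)}.\tag{4.1}$$

Let $\Theta(s)=1-s$ for $0\le s\le\frac12$ and $\Theta(s)=1/(4s)$ for $s\ge\frac12$. This function is convex and decreasing. Write $\operatorname{osc}=\sup-\inf$.

**Lemma 4.1.** *Let $Y$ have a unimodal density bounded by $M$.*

(a) *If $h$ is $1$-periodic with mean at most $\tau$, then $\mathbb Eh(Y)\le\tau+M\int_0^1(h-\tau)_+$.*

(b) *$|\mathbb Eg(Y)|\le\frac12\Theta(1/M)$.*

(c) *The function $G(y)=\mathbb Eg(y+Y)$ satisfies $\operatorname{osc}G'\le M$.*

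**Proof.** The density is $\int_0^M1_{I_s}\,ds$, where the $I_s$ are intervals. The integral of $h-\tau$ over any interval is at most $\int_0^1(h-\tau)_+$, which gives (a). For (b) take $h=\pm g$ and $\tau=(\frac12-\frac1M)_+$. For (c), the number of integers in $I_s+y$ varies by at most one. ∎

By reflection and a small perturbation, it suffices to consider hyperplanes $vx=t$ with $v>0$ and $ev=1$ that contain no lattice point of $Q_n$. The cell at $z$ is cut exactly when $vz<t<vz+1$. Let $N(v,t)$ be the number of cut cells in $Q_n$, and let $\rho_v$ be the density of $vx$ on $[0,1]^d$.

**Lemma 4.2.** *$N(v,t)=\rho_v(t/n)n^{d-1}+O(n^{d-2})$. If $N(v,t)\ge(V_d-o(1))n^{d-1}$ as $n\to\infty$, then $v\to e/d$ and $t/n\to\frac12$.*

**Proof.** Perturb so that no lattice point lies on the hyperplane. Each line $z+\mathbb Re$, $z\in\mathbb Z^d$, meets the hyperplane inside a cell, and every cut cell arises from exactly one such line. Project along $e$. Then $N(v,t)$ counts the points of a fixed $(d-1)$-dimensional lattice in a convex set of diameter $O(n)$ and normalized volume $\rho_v(t/n)n^{d-1}$. This proves the formula.

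We have $\rho_v\le\rho_v(\frac12)=V_d(v)\le V_d$. As in [1], Busemann's theorem [6] shows that $1/V_d(v)$ is the restriction of a norm to the simplex $v\ge0$, $ev=1$. Suppose it had a minimizer other than $e/d$. By symmetry and convexity it would be constant near $e/d$. Taking $v$ proportional to $(a,1,\dots,1)$ would give
$$\int_{-a/2}^{a/2}f_{d-1}=\frac{V_d\,a}{a+d-1}$$
for $a$ near $1$. This is impossible, since the left side is piecewise polynomial. Hence $v\to e/d$, and then $t/n\to\frac12$ because $f_d$ has a unique maximum. ∎

## 5. Lattice points on diagonal layers

Put $\partial^-=\{0,\dots,n-1\}^d\setminus\{1,\dots,n\}^d$ and $\partial^+=\{1,\dots,n\}^d\setminus\{0,\dots,n-1\}^d$. Then
$$N(v,t)=\#\{z\in\partial^-:vz<t\}-\#\{z\in\partial^+:vz<t\}.\tag{5.1}$$

By inclusion–exclusion, the number of points of $\{0,\dots,n-1\}^k$ with sum $s$ is
$$\sum_{0\le j\le s/n}(-1)^j\binom kj\binom{s-jn+k-1}{k-1}=n^{k-1}f_k\Big(\frac{s+k/2}n-\frac k2\Big)+O(n^{k-3}).\tag{5.2}$$
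Indeed, the last binomial coefficient is an even or odd polynomial in $s-jn+k/2$. For $k=2$ there is no error. Denote this number by $a_s$ when $k=d$ and by $b_s$ when $k=d-1$.

Consider a hyperplane $ex+\varphi(x)=s$, where $s$ is an integer and $\varphi$ is affine with $-1<\varphi<2$ on $Q_n$. By (5.1) it cuts
$$a_{s-1}+\dots+a_{s-d}+G_0+G_1\tag{5.3}$$
cells, where
$$\begin{aligned}G_0&=\#\{z\in\partial^-:ez=s,\ \varphi<0\}-\#\{z\in\partial^+:ez=s,\ \varphi<0\},\\ G_1&=\#\{z\in\partial^+:ez=s-1,\ \varphi>1\}-\#\{z\in\partial^-:ez=s-1,\ \varphi>1\}.\end{aligned}$$
For $\varphi(x)=(x_1-\frac12)/(n-1)$ we get $G_0=b_s$ and $G_1=b_{s-n-d}$. Therefore
$$N^d(n)\ge M_s:=a_{s-1}+\dots+a_{s-d}+b_s+b_{s-n-d}.$$

Write $s=dn/2+r$ with $r=o(n)$. Since $f_d''(0)=2f_{d-1}'(\frac12)<0$, formula (5.2) gives
$$M_s=V_dn^{d-1}+2fn^{d-2}-\big((c+o(1))r^2+O(1+|r|)\big)n^{d-3}\tag{5.4}$$
for some $c>0$. Taking $|r|\le\frac12$ proves the lower bound in Theorem 1.1.

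For $d=3$ and $r=o(n)$, the relevant layers have $a_j=\frac{3n^2+1}4-(j-\frac32(n-1))^2$, and $b_s+b_{s-n-3}=n-3$. So
$$M_s=\tfrac94n^2+n-\tfrac{17}4-3(r-\tfrac12)^2,\tag{5.5}$$
and the maximum of this expression over $s$ is $\lceil9n^2/4\rceil+n-5$.

## 6. Proof of the upper bound in Theorem 1.1

Choose an optimal hyperplane $vx=t$ for each $n$. It suffices to show that every sequence of values of $n$ has a subsequence on which the asserted bounds hold. We therefore pass to subsequences freely.

By Lemma 4.2, the vector $w=n(dv-e)$ is $o(n)$. It is orthogonal to $e$, and with $\theta=-dt$ the hyperplane is
$$ex+wx/n+\theta=0.$$

We may assume $|w|_1\ge\frac12$. Otherwise write the equation as $ex+\varphi(x)=s$, with $s$ an integer, so that either $\varphi$ has a zero in $Q_n$ or $0<\varphi<1$ on $Q_n$. In the first case multiply $\varphi$ by a positive constant to make its range on $Q_n$ have length $\frac12$. In the second replace it by an affine function that is constant along $e$ and has range $[\frac14,\frac34]$. No lattice point of $Q_n$ changes sides.

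Let $\alpha_j$ be the mean of the $v_i$ with $i\ne j$. On the facet $z_j=n$ (sign $+$) or $z_j=0$ (sign $-$) of $Q_n$, write
$$\frac{vz-t}{\alpha_j}=\sum_{i\ne j}z_i+Y_j^\pm(x),\qquad x=\frac zn-\frac e2,\qquad Y_j^\pm(x)=u_jx+\theta_j^\pm.$$
Here $u_j$ is orthogonal to $e$ and $e_j$, and $u_j=o(n)$.

**Claim 6.1.**
$$N(v,t)\le V_dn^{d-1}+fn^{d-2}\Big(\sum_j\big(\mathbb E_{F_j^+}g(Y_j^+)-\mathbb E_{F_j^-}g(Y_j^-)\big)+o(1)\Big).$$

**Proof.** For $y$ uniform in $[-\frac12,\frac12]^d$,
$$\mathbb EN(v,t+vy)=\operatorname{vol}\{x\in Q_n:|vx-t|<\tfrac12\}\le V_dn^{d-1}.$$
By (5.1), $N(v,t)-N(v,t+vy)$ is a signed count of the boundary lattice points between the two hyperplanes. Faces of codimension two contribute $O(n^{d-3})$.

Fix a facet, and put $Y=Y_j^\pm$ and $\Delta=vy/\alpha_j$. The points in question lie on $o(n)$ layers $\sum_{i\ne j}z_i=s$. On each layer they are the lattice points of a convex set, so we may replace their number by a volume with error $O(n^{d-3})$.

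After rescaling and projecting along $e-e_j$, all these layers lie between the $(1\pm o(1))$-fold copies of the projection of $F_j^\pm$. The projection does not change $Y$, and each point is counted for $O(1)$ values of $s$. Hence the count, taken with the sign of $-\Delta$, is
$$n^{d-2}\big(f\,\mathbb E_{F_j^\pm}[\lfloor Y-\Delta\rfloor-\lfloor Y\rfloor]+o(1)\big),$$
uniformly in $y$. Now $\Delta$ has mean zero, and it is asymptotically uniform modulo $1$ because $v_i/\alpha_j\to1$. Averaging over $y$ turns the bracket into $-g(Y)+o(1)$. The signs in (5.1) give the claim. ∎

Suppose $|w|\to\infty$. Then $|u_j|\to\infty$ for all but at most one $j$. By (4.1) and Lemma 4.1(b), the sum in Claim 6.1 is at most $1+o(1)$, contradicting the lower bound.

So we may assume that $w\to w^*\ne0$ and $\theta\to\theta^*$ modulo $1$. Now $d\alpha_j=1+O(1/n)$, and $vz-t=o(n)$ for $x\in F_j^\pm$. Hence $Y_j^\pm\equiv w^*x+\theta^*+o(1)$ modulo $1$ on $F_j^\pm$. The sum in Claim 6.1 thus tends to a value of $D(w^*,\theta^*)$, which is at least $2$ by the lower bound.

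By Theorem 2.1 we may assume $w^*\in e_1+\mathbb Re$ and $\theta^*=\frac12$. After division by $\alpha_1$ the hyperplane becomes
$$ex+\varphi(x)=s,\qquad s\in\mathbb Z,\quad s=dn/2+o(n),$$
where $\varphi$ is constant along $e-e_1$ and $\varphi(x)=x_1/n+o(1)$ on $Q_n$.

**Claim 6.2.** *$G_0\le b_s+O(n^{d-3})$. For $d=3$, $G_0\le b_s$.*

**Proof.** The condition $\varphi(z)<0$ reads $z_1<\psi(z_2,\dots,z_d)$. Here $\psi$ is affine and constant along $e-e_1$, and $\beta=\max_{Q_n}|\psi|=o(n)$.

The points with $z_1=0$ contribute $b_s$ minus the number of them with $\psi\le0$. The other points have $1\le z_1<\psi$ and lie on the facets $z_j\in\{0,n\}$, $j\ge2$. There are $O(\beta n^{d-3})$ of them. For $d=3$ none lies in $\partial^-$, since its coordinate sum would be at most $n+o(n)$. This settles the case $d=3$, and also the case of bounded $\beta$.

Let $\beta\to\infty$. Along a subsequence, $\psi(n(x+e/2))/\beta$ tends to an affine function $\psi_0$ that is not identically zero on $F_1^-$. If $\psi_0$ is negative somewhere on $F_1^-$, we lose a positive multiple of $n^{d-2}$ points with $z_1=0$, and so $G_0<b_s$.

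Otherwise $\psi_0\ge0$ on $F_1^-$, and its value $p$ at the centroid is positive. Count the points with $z_1\ge1$ by volume, with error $o(\beta n^{d-3})$. By the symmetry of $F_1^-$ in $x_2,\dots,x_d$, their signed total is
$$\beta n^{d-3}\big((d-1)(f_{d-2}(1)-f_{d-2}(0))\,p+o(1)\big)<0.\qquad∎$$

The reflection $x\mapsto ne-x$ gives the same estimates for $G_1$, with $b_{s-n-d}$ in place of $b_s$. By (5.3), $N^d(n)\le M_s+O(n^{d-3})$, and $N^3(n)\le M_s$. Theorems 1.1 and 1.2 now follow from (5.4) and (5.5). ∎

## 7. Preparations for the proof of Theorem 2.1

Let $\mathbb E_t$ denote the mean over $P_k(t)$, and let $u\in\mathbb R^k$ have coordinate sum zero. For a test function $h$, integrate the derivative of $G(ux)h(\sum x_i)$ in the diagonal direction over the cube. This gives
$$\sum_{j=1}^k\Big(f_{k-1}(t-\tfrac12)\,\mathbb E_{t,j}^+-f_{k-1}(t+\tfrac12)\,\mathbb E_{t,j}^-\Big)G(ux)=-k\frac d{dt}\big[f_k(t)\,\mathbb E_tG(ux)\big],\tag{7.1}$$
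where $\mathbb E^\pm_{t,j}$ is the mean over the facet $x_j=\pm\frac12$ of $P_k(t)$. We need to estimate the right side.

**Lemma 7.1.** *For $k\ge2$ and smooth $G$,*
$$\Big|k\frac d{dt}\mathbb E_tG(ux)\Big|\le\frac{\sqrt3}4\sqrt{\frac k{k+1}}\;|u|\operatorname{osc}G'.$$

We begin with two claims. The first uses the classical method of counting sign changes of splines, cf. [7].

**Claim 7.1.** *For $k\ge2$, a linear combination of $f_k$, $f_k'$ and $tf_k'$ changes sign at most twice.*

**Proof.** Write $t=j+s-k/2$, with $j\in\{0,\dots,k-1\}$ and $0<s<1$. Then $f_k^{(k-1)}=(-1)^j\binom{k-1}j$ and $f_k^{(k-2)}=(s-\frac j{k-1})f_k^{(k-1)}$. So the $(k-2)$nd derivative of our function has the form
$$(-1)^j\binom{k-1}j(\alpha+\beta j+\gamma s).$$
We may take the coefficients generic. The unit intervals inside which this changes sign are consecutive, and there is no sign change at a knot between two of them. There are $k-1$ inner knots, so there are at most $k$ sign changes in all. Each differentiation of a compactly supported function adds at least one sign change, and the claim follows. ∎

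**Claim 7.2.** *If $X$ is log-concave with mean $0$ and variance $\sigma^2$, then $\mathbb EX_+\le\frac{\sqrt3}4\sigma$.*

**Proof.** By Grünbaum's inequality [9], both signs have probability at least $\exp(-1)$. So $p=\mathbb P(X<0)$ lies in $[0.36,0.64]$. Let $Q$ be the quantile function. The density composed with $Q$ is concave, so $Q'$ is convex.

The projection of $1_{(p,1)}$ onto the quadratics in $L^2(0,1)$ is
$$\pi(s)=(1-p)\big[1+3p(2s-1)+5p(2p-1)(6s^2-6s+1)\big].$$
We have $\pi(0)=(1-p)(1-8p+10p^2)<0$, and by symmetry $\pi(1)>1$. Hence $1_{(p,1)}-\pi$ has at most three sign changes. It is orthogonal to the quadratics, so its signs are $+,-,+,-$. Subtracting from $Q$ its quadratic interpolant at the three changes leaves a function with the opposite signs. Therefore
$$\mathbb EX_+\le\int_0^1Q\pi\le\sigma\,p(1-p)\sqrt{3+5(2p-1)^2}\le\tfrac{\sqrt3}4\sigma.\qquad∎$$

**Proof of Lemma 7.1.** We construct a random Lipschitz path $x(t)$, uniform on $P_k(t)$ for each $t$. Its velocity $p$ will lie in the standard simplex and satisfy
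$$\mathbb Eh(p)\le\mathbb Eh(\xi)\quad\text{for all convex }h,\tag{7.2}$$
where $\xi$ is uniform on that simplex. The path is given by Knothe's map [10], and its monotonicity goes back to Efron [8].

Let $U$ be uniform on $[0,1]$. For $k=2$ take $x_1=t/2+(U-\frac12)(1-|t|)$.

For $k\ge3$ let $\phi=f_{k-1}$, with distribution function $\Phi$. Define $z=t-x_1$ by
$$\Phi(z)=U\Phi(t-\tfrac12)+(1-U)\Phi(t+\tfrac12),$$
and let $(x_2,\dots,x_k)$ be an independent path for $k-1$, evaluated at $z$. Differentiation gives
$$(1-p_1)\phi(z)=\alpha+\beta\Phi(z),$$
where $\alpha+\beta s$ is the chord of the concave function $\phi\circ\Phi^{-1}$ between the points $\Phi(t\pm\frac12)$. Hence $0\le p_1\le1$, $\alpha\ge0$ and $\alpha+\beta\ge0$.

The function $(\alpha+\beta\Phi)/\phi$ is convex. Otherwise, for some affine $l$, the function $\alpha+\beta\Phi-l\phi$ would take the signs $-,+,-$. It is nonnegative at both ends of the support of $\phi$, so its derivative would change sign three times, contrary to Claim 7.1.

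Thus $p_1$ is a nonnegative concave function on $P_k(t)$. Its mean is $1/k$, since $\mathbb E_tx_1=t/k$. By Brunn–Minkowski, $\mathbb P(p_1>s)^{1/(k-1)}$ is concave where it is positive. So $\mathbb P(p_1>s)-(1-s)^{k-1}$ changes sign at most once, from $+$ to $-$. As the means agree, $p_1$ is dominated by $\xi_1$ on convex functions; this is Berwald's classical argument.

Now $p=(p_1,(1-p_1)p')$, where $p'$ is the velocity of the path for $k-1$. Apply the induction hypothesis to $p'$ conditionally on $U$, and then the domination of $p_1$. This proves (7.2).

Since $\mathbb E(up)=0$,
$$\Big|\frac d{dt}\mathbb E_tG(ux)\Big|=|\mathbb E[G'(ux)\,up]|\le\operatorname{osc}G'\cdot\mathbb E(u\xi)_+.$$
The variable $u\xi$ is log-concave with variance $|u|^2/(k(k+1))$. Claim 7.2 finishes the proof. ∎

## 8. Proof of Theorem 2.1

Let $\delta=\max w_j-\min w_j$ and $W=wx+\theta$.

**Axial vectors with $\delta<2$.** Let $w=ae_1$, and put $\Pi(r)=d-(d-1)f_{d-1}(r)/f$ for $|r|\le\frac12$. This function is even and convex, has integral $0$, and equals $1$ at $\pm\frac12$. So $|\Pi|\le1$, strictly except at $\pm\frac12$ and possibly at $0$. By (7.1) with constant $G$,
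$$D=g(\theta+\tfrac a2)-g(\theta-\tfrac a2)-\int_{-1/2}^{1/2}\Pi'(r)g(ar+\theta)\,dr=\operatorname{sgn}(a)\sum_{ar+\theta\in\mathbb Z}\Pi(r).$$
The terms with $r=\pm\frac12$ carry weights in $[0,1]$. There are at most two terms, so $D\le2$. Equality forces $a=1$ and $\theta\in\frac12+\mathbb Z$.

In all remaining cases we show that $D<2$.

**Dimension three.** On the edges of the hexagon $P_3(0)$, $W$ is uniform on intervals of lengths $\ell_1\le\ell_2\le\ell_3=\ell_1+\ell_2=\delta/2$, each occurring twice. The integral of $g$ over an interval of length $\ell$ has absolute value at most $\frac12\{\ell\}(1-\{\ell\})$. This gives $D\le3-\delta$ for $1<\delta\le2$, and $D\le1+\frac12+\frac14$ for $\delta>2$.

Let $\delta\le1$ and let $w$ be non-axial. By symmetry, affine functions contribute nothing to $D$. So $D$ is the signed length of an arc of the hexagon, whose edges have unit length and alternating signs. Hence $D\le1$.

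**Notation for $d\ge4$.** Put $m=d-2$. Let $w_1$ be the largest coordinate and $w_2$ the smallest. Shift $w$ along $e$ so that $u=(w_3,\dots,w_d)$ has sum zero. Then $w_1\ge0\ge w_2$. Put
$$R=|u|/\delta,\qquad\text{so that }R^2\le m/4.$$

When $R>0$, we justify differentiations by first replacing $g$ with a smooth average of its translates. This is harmless, since our bounds are uniform in $\theta$ and $D$ is continuous in $\theta$. When $R=0$ no smoothing is needed.

Bartha, Fodor and González Merino [5] proved that $\gamma_d=\sqrt d\,f_d(0)$ increases for $d\ge3$. We have $f=\gamma_d(d-1)d^{-3/2}$, so $\sqrt mf$ and $\sqrt{m+1}f$ increase too. We use the values $f=\frac12,\frac{23}{48},\frac{11}{24}$ for $d=4,5,6$, and $\gamma_{12}=\sqrt{12}\cdot\frac{655177}{1663200}>1.364$.

### Case 1: $R\ge1.81$

Here $d\ge16$. Distribute the nonnegative coordinates of $w$, in decreasing order, alternately into blocks $A,B,A,\dots$. Distribute the negative ones, in increasing order, into $B,A,B,\dots$. The sizes $a,b$ of the blocks differ by at most one, so $a,b\ge8$.

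Let $\kappa=\max|w_j|$. The sums of squares of the two blocks differ by at most $\kappa^2$. The block sums satisfy $S_A+S_B=w_1+w_2$ and $0\le S_A-S_B\le\delta$, so $|S_A|,|S_B|\le\kappa$. Also $|w|^2\ge(1+R^2)\kappa^2$.

Let $u_A,u_B$ be the blocks with their means subtracted. Both $|u_A|^2$ and $|u_B|^2$ lie between $\frac12(|w|^2-\kappa^2)-\frac18\kappa^2$ and $\frac12(|w|^2+\kappa^2)$. Hence $r=|u_A|/|u_B|$ satisfies
$$\max(r,1/r)^2\le\frac{R^2+2}{R^2-1/4}<1.321^2.$$

Given $T=\sum_Ax_j$, the two blocks are independent and uniform on $P_a(T)$ and $P_b(-T)$. Apply (7.1) to each block, with the other averaged out. We get
$$fD=-\int(af_a'f_b-bf_af_b')(T)\;\mathbb E[g(W)\mid T]\,dT+I_A+I_B,\tag{8.1}$$
where $I_A$ and $I_B$ are the terms in which $\mathbb E_t$ is differentiated. Lemma 7.1, Lemma 4.1(c) and (4.1) give
$$|I_A|\le\int f_af_b\cdot\frac{\sqrt3}4\sqrt{\frac a{a+1}}\,|u_A|\cdot\frac2{\sqrt b\,|u_B|f_b}\,dT\le\frac{\sqrt3}2\sqrt{\frac a{(a+1)b}}\;r,$$
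and similarly for $I_B$. The quantity $ad^3/((a+1)b(d-1)^2)$ is at most $2.03$, $2.16$ or $2$ according as $a-b$ is $0$, $1$ or $-1$. Therefore
$$\frac{|I_A|+|I_B|}f\le\frac{\sqrt3}{2\cdot1.364}\Big(1.321\sqrt{2.16}+\frac{\sqrt2}{1.321}\Big)<1.913.$$

If $a=b$, the integral in (8.1) vanishes and we are done. Otherwise $\{a,b\}=\{k,k+1\}$ with $k\ge8$. Put $r_k=kf_k'+12Tf_k$. Up to sign, the kernel in (8.1) is
$$(r_{k+1}-r_k)f_k-r_k(f_{k+1}-f_k).$$
Let $\phi(s)=\sin s/s$ and $\chi=\sin s+3\phi'$. At frequency $2s$, the Fourier transforms of $f_k$ and $r_k$ are $\phi^k$ and $-2ik\chi\phi^{k-1}$.

For $|s|\le\pi$ we have $0\le\phi\le\exp(-s^2/6)$, $1-\phi\le s^2/6$ and $|\chi|\le|s|^3/15$. Also $((k+1)\phi-k)^2\le1+(1-(k+1)s^2/6)^2$. Put $\sigma^2=3/(2k-2)$ and $Z=\sigma\sqrt{2/\pi}$. By Plancherel's theorem and the Gaussian moments, this range contributes at most
$$Z,\qquad \tfrac1{12}Z\sigma^4,\qquad\tfrac4{15}Zk^2\sigma^6,\qquad 4.01\cdot\tfrac4{15}Z\sigma^6$$
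to the squared $L^2$ norms of $f_k$, $f_{k+1}-f_k$, $r_k$ and $r_{k+1}-r_k$, respectively. For $|s|>\pi$ we have $|\phi|\le\min(0.22,1/|s|)$ and $|\chi|\le2.3$. That range adds less than one percent to each bound.

By Cauchy–Schwarz the kernel has $L^1$ norm at most $1.01\cdot0.128Z$. Since $Z\le1.19f$ and $|g|\le\frac12$, we get $D<1.913+0.077<2$.

### The block formed by the two extreme coordinates

For smaller $R$ we take $A=\{1,2\}$. Put
$$T=x_1+x_2,\qquad L=1-|T|,\qquad\ell=\delta L,\qquad\lambda=\frac{w_1+w_2}\delta\in[-1,1],$$
$$\omega(T)=\frac{f_m(T)}f,\qquad q(T)=\frac d2\Big(1-\frac1{L\omega(T)}\int_{|T|}^1\omega\Big).$$
From now on, integrals without limits are over $0\le T\le1$. On this interval $\omega$ is the density of $T$ on $F_1^+$. Hence
$$\int\omega=1,\qquad\int T\omega=\frac m{2(m+1)},\qquad\int L\omega(1-q)=0,\tag{8.2}$$
where the last identity follows from the first two.

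**Lemma 8.1.** *Let $q_0=L(3-2L)$, $\zeta=-m\omega'$ and $\eta=\int\omega(1-q)$. Then:*

(i) *$\zeta$ is nonnegative and concave on $(0,1)$, and $\int\zeta\le6$;*

(ii) *$\frac45q_0\le q\le\frac65$;*

(iii) *$\eta\le\frac7{30}$, and $\eta=0$ when $m=2$;*

(iv) *$\int\omega(2q-1)_+\le1$.*

This lemma is proved in Section 9.

Given $T$, the variable $Y=\sum_{j\ge3}w_jx_j$ is a linear form on $P_m(-T)$. Given also $Y$, the variable $W$ is uniform between
$$W^\pm=\tfrac12\lambda\delta T+Y+\theta\pm\tfrac12\ell.$$
Let $g^\pm=g(W^\pm)$, let $G_T(Y)$ be the mean of $g$ on $[W^-,W^+]$, and put
$$\Gamma(T)=\mathbb E_{-T}G_T(Y),\qquad\Delta(T)=L\,\frac d{dt}\mathbb E_tG_T(Y)\Big|_{t=-T}.$$
Since $\operatorname{osc}G_T'\le1/\ell$, Lemma 7.1 gives $|m\Delta|\le\frac{\sqrt3}4\sqrt{\frac m{m+1}}\,R$. By (7.1),
$$D=\nu_1+\nu_2+\int_{-1}^1mL\omega'\Gamma-\int_{-1}^1m\omega\Delta.\tag{8.3}$$

Put $\Sigma=\operatorname{sgn}(T)(g^++g^--2G_T)$. Directly from the definitions,
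$$\nu_1+\nu_2=\int_{-1}^1\omega\,(\mathbb E\Sigma+2\operatorname{sgn}(T)\Gamma),$$
$$(2L\omega(1-q))'=-2\operatorname{sgn}(T)\omega-mL\omega',\qquad 2L\Gamma'=\lambda\,\mathbb E(g^+-g^-)-\mathbb E\Sigma-2\Delta.$$
Integration by parts turns (8.3) into
$$D=\int_{-1}^1\omega\,\mathbb E\big[q\Sigma+\lambda(1-q)(g^+-g^-)\big]-\int_{-1}^1\omega(d-2q)\Delta.$$
By Lemma 8.1(iii), the last integral has absolute value at most $\frac{\sqrt3}2\sqrt{\frac m{m+1}}(1+\frac{2\eta}m)R\le0.868R$.

Put $\mu=\lambda(1-q)$, $h=q+\mu$ and
$$\Lambda(y)=\sum_{k\in\mathbb Z,\ 0\le y-k<\ell}\Big(h-2q\,\frac{y-k}\ell\Big).$$
This function is $1$-periodic with mean $\mu\ell$. For $T>0$, summing over the jumps of $g$ shows that the bracket above equals $\Lambda(W^+)-\mu\ell$. The reflection $x\mapsto-x$ handles $T<0$. Thus
$$D\le J(\theta)+J(-\theta)+0.868R,\qquad J(\theta)=\int\omega\,\big(\mathbb E\Lambda(W^+)-\mu\ell\big).\tag{8.4}$$

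For $R>0$, (4.1) bounds the density of $W^+$ by a number $M=M(T)$ with
$$M\omega\ell=KL/R,\qquad K=\frac{c_m}{\sqrt m\,f}\le\frac{24}{11}.\tag{8.5}$$
For $m\ge11$ we have $K\le1.73$.

### Case 2: $0.7\le R\le1.81$

The positive and negative parts of $\Lambda-\mu\ell$ have equal integrals over a period. Using the former if $\mu\ge0$ and the latter otherwise, we see that this integral is at most $\ell(q+|\mu|)^2/(4q)$. Also $q+|\mu|\le\max(1,2q-1)$. Lemma 4.1(a) and Lemma 8.1(ii) give
$$J\le\frac KR\int_0^1L\max\Big(\frac5{16q_0},\frac{49}{120}\Big)dL<\frac{0.221K}R.$$
For $0.7\le R\le1.6$ we get $J+0.434R<0.483/R+0.434R<1$. For $1.6\le R\le1.81$ we have $m\ge11$, so $J+0.434R<0.383/R+0.434R<1$. By convexity, both inequalities need checking only at the endpoints. Now (8.4) gives $D<2$.

### Case 3: $R\le0.7$ and $\delta\ge2$

This case includes the remaining axial vectors. We use (8.3), whose last term is at most $0.868R$ in absolute value.

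Under the probability density $\zeta/\int\zeta$, the variable $\ell$ has a concave density bounded by $2/\delta\le1$. Lemma 4.1(a) with $\tau=\frac1{12}$ gives
$$\Big|\int_{-1}^1mL\omega'\Gamma\Big|\le\frac2\delta\int\zeta\,\frac{\{\ell\}(1-\{\ell\})}2\le6\Big(\frac1{12}+\frac{\sqrt3}{108}\Big)<0.6.$$

Next apply (4.1) on the facets, using $c_{m+1}/(\sqrt{m+1}f)<2.09$. Lemma 4.1(b) gives $|\nu_i|\le\Theta(s_i)$ for $i=1,2$, where
$$s_i=\frac{\sqrt{|u|^2+\frac23w_{3-i}^2}}{2.09}.$$
Put $\alpha=0.95R$. Then $s_i\ge\alpha$, and
$$s_1+s_2\ge\sqrt{4\alpha^2+0.78^2}\ge\alpha+0.67.$$
By convexity, $\Theta(s_1)+\Theta(s_2)\le\Theta(\alpha)+\Theta(0.67)$. Finally, $\Theta(0.95R)+0.868R\le1$ on $[0,0.7]$, as the endpoints show. Hence $D<1+0.38+0.6<2$.

### Case 4: $R\le0.7$, $\delta<2$, and $w$ is not axial

By (8.2), $J=\int\omega\,\mathbb E\Lambda(W^+)$. With the law of $W^+$ held fixed, this is affine in $\lambda$. So it suffices to bound it for $\lambda=1$, where $h=1$, and for $\lambda=-1$, where $h=2q-1$.

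If $\ell\le1$, then $\Lambda\le h^*:=h_+$. If $\ell>1$, then $L>\frac12$, so $|1-q|\le\frac15$. A period of $\Lambda$ then consists of two decreasing linear pieces. Their initial values are
$$h_1=h-2q(1-1/\ell),\qquad h_2=2h-2q/\ell,$$
and their slopes are $-2q/\ell$ and $-4q/\ell$. In this range put $h^*=\max(h_1,h_2)$. Then
$$h^*-h\le\max(1.6/\ell-1.6,\ 1-1.6/\ell).$$
The right side is negative on $(1,1.6)$, with integral less than $-0.087$. It is positive on $(1.6,2)$, with integral less than $0.043$. For $T\le\frac12$ the weight $\omega$ varies by a factor of at most $2$, since $f_m(\frac12)\ge f_m(0)/2$. With Lemma 8.1(iv) we obtain
$$\int\omega h^*\le\int\omega h_+\le1.\tag{8.6}$$

If $R=0$, then $w_1>0>w_2$, so both $W^+$ and $W^-$ are strictly monotone in $T$. Hence $\Lambda(W^+)<h^*$ for almost all $T<\frac12$, and $J<1$.

Let $\rho=R/0.7>0$. Put $\tau_0=0.4$ if $\lambda=1$, and $\tau_0=0.4L$ if $\lambda=-1$. By Lemma 8.1(ii), $\tau_0\ge\mu\ell$. Define
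$$S=\begin{cases}(h-\tau_0)_+^2,&\ell\le1,\\ (h_1-\tau_0)_+^2+\frac12(h_2-\tau_0)_+^2,&\ell>1.\end{cases}$$
Apply Lemma 4.1(a) with $\tau=(1-\rho)h^*+\rho\tau_0$. The integral of $(\Lambda-\tau)_+$ over a period is at most $\rho^2\ell S/(4q)$. By (8.5) and (8.6),
$$J\le1-\rho+\rho C,\qquad C=\int\omega\tau_0+3.117\int\frac{LS}{4q}.$$
For $1\le\ell\le2$ the expression for $S$ is convex in $1/\ell$. So it is enough to estimate it at $\ell=1$ and $\ell=2$.

For $\lambda=1$ this gives $S\le0.36$. Since $\int L/q\le\frac58\ln3$, we get $C<0.6$.

For $\lambda=-1$ the quantity $S/q$ increases with $q$, and $q\le1.2$ gives
$$\frac S{4q}\le\frac{(1.4-0.4L)^2+0.08T^2}{4.8}.$$
As $\int L\omega\le\frac23$, we get $C<0.2667+3.117\cdot0.1362<0.692$.

In both cases $J+0.434R\le1-0.308\rho+0.304\rho<1$. By (8.4), $D<2$. This proves Theorem 2.1. ∎

## 9. Proof of Lemma 8.1

For $m=2$ we have $\omega=2L$ and $q=1$, and everything is immediate. Let $m\ge3$.

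**Claim 9.1.** *For $k\ge3$, $0<T<1$ and $0\le x<\frac12$, we have $f_k'''(T+x)+f_k'''(T-x)\ge0$. For $k=3$ this is meant in the sense of measures.*

**Proof.** On $(-\frac12,\frac32)$ the measure $f_3'''$ is a positive atom at $\frac12$. The function $f_4'''$ equals $-3,3,-1$ on $(-1,0),(0,1),(1,2)$. This settles $k=3,4$.

For $k\ge5$ put $H(y)=f_{k-1}''(y+x)+f_{k-1}''(y-x)$. The expression in the claim is $H(T+\frac12)-H(|T-\frac12|)$. The $(k-1)$st derivative of $f_{k-1}(y+x)+f_{k-1}(y-x)$ is an atomic measure with $k-1$ sign changes. So $H'$ has exactly three. Thus on $[0,\infty)$ the even function $H$ first increases and then decreases to zero. Also
$$H(\tfrac12)=f_{k-2}'(1+x)+f_{k-2}'(1-x)<0.$$
It follows that $H(|T-\frac12|)\le H(\frac12)\le H(T+\frac12)$. ∎

**(i)** The claim with $k=m$ and $x=0$ shows that $\zeta$ is concave. By (8.2), $\int TL\zeta=m/(m+1)$. Concavity gives $\int\zeta\le6\int TL\zeta\le6$.

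**(ii)** For $m=3$ the bounds follow from the formulas
$$q=\frac{5L(3+4L)}{3(1+2L)^2}\quad(L\le\tfrac12),\qquad q=\frac{5(13-48T^2+32T^3)}{24(1-T)(3-4T^2)}\quad(T\le\tfrac12).$$
The first increases to $\frac{25}{24}$ and is at least $\frac45q_0$. The second lies in $[0.9,1.1]$.

Let $m\ge4$ and $v=-\omega'/\omega$. By Claim 9.1 the even function $\Psi(x)=-f_{m-1}'(T+x)-f_{m-1}'(T-x)$ is concave on $[-\frac12,\frac12]$. It is nonnegative, since its endpoint value is $f_{m-2}(T-1)-f_{m-2}(T+1)$. We have
$$-f_m'(T)=\frac12\int_{-1/2}^{1/2}\Psi,\qquad\frac{Tf_m(T)}m=\int_{-1/2}^{1/2}xf_{m-1}(T-x)\,dx=\frac14\int_{-1/2}^{1/2}(\tfrac14-x^2)\Psi.$$
The mean of $6(\frac14-x^2)$ with weight $\Psi$ lies between its value $1$ for a constant weight and its value $\frac54$ for the weight $\frac12-|x|$. Therefore
$$9.6\,T\le mv(T)\le12\,T.$$

The upper estimate gives $\omega(s)/\omega(T)\ge\exp(-6(s^2-T^2)/m)$ for $s\in[T,1]$. On this interval $6(s^2-T^2)/m$ is convex and increasing, starts at $0$, and has mean $2q_0/m\le9/(4m)$. Replacing it by the linear function that starts at $0$ and has the same mean can only decrease the mean of the exponential. With $y=9/(2m)\le\frac98$ we obtain
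$$q\le\Big(1+\frac9{4y}\Big)\Big(1-\frac{1-\exp(-y)}y\Big)=\frac98+\frac y8-\frac{7y^2}{96}+\frac{11y^3}{480}-\frac{y^4}{192}+\cdots.$$
This increases on $(0,\frac98]$, and its value at $\frac98$ is $1.199\ldots<\frac65$.

For the lower bound, wherever $q\le1$ we have
$$\frac{d(Lq)}{dL}=Lv\Big(\frac d2-q\Big)\ge4.8\,LT=\frac45\,\frac{d(Lq_0)}{dL}.$$
The function $L(q-\frac45q_0)$ vanishes at $L=0$. Since $\frac45q_0<1$, it is nondecreasing wherever it is negative. So it is never negative.

**(iii)** The function $T(1-\frac45q_0)$ increases with $T$, while $\omega$ decreases. By (8.2), (ii) and Chebyshev's integral inequality,
$$\eta=\int T\omega(1-q)\le\int T(1-\tfrac45q_0)=\tfrac7{30}.$$

**(iv)** We have $\int\omega(2q-1)_+=1-2\eta+\int\omega(1-2q)_+$. By (ii) and Chebyshev's inequality, the last integral is at most
$$\int_0^{1/4}(1-\tfrac85q_0)\,dL=\tfrac7{60}.$$
For $m=3$ it is at most $0.07$, because then $\omega<0.6$ for $L\le\frac14$. It remains to show that $2\eta$ exceeds these bounds.

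Changing the order of integration gives
$$2\eta=d\int\omega\ln\frac1L-m=2-\frac dm\int\zeta L\ln\frac1L.$$
For $m=3,4,5,6$, inserting the piecewise polynomial $f_m$ into the first expression gives
$$2\eta=0.096\ldots,\qquad\tfrac3{22},\qquad0.168\ldots,\qquad0.190\ldots,$$
respectively, and these values suffice.

For $m\ge7$, note that $\zeta/T$ decreases in $T$ and $\ln(1/L)/T$ increases. Chebyshev's inequality with weight $T^2L$ gives
$$\int\zeta L\ln\frac1L\le\frac53\int TL\zeta=\frac{5m}{3(m+1)}.$$
Hence $2\eta\ge\frac{m-4}{3(m+1)}\ge\frac18>\frac7{60}$. ∎
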